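\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tf}{\operatorname{tf}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\D}{\Delta}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\gh}{\widehat{g}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\hb}{\overline{h}}
\newcommand{\gt}{\widetilde{g}}
\newcommand{\pt}{\widetilde{p}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
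\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Extrinsic GJMS Operators of All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct natural, formally self-adjoint, conformally covariant operators
with leading part any power of the Laplacian on submanifolds of any dimension
and codimension in a conformal manifold of dimension at least three. This
answers a question of Case, Graham and Kuo, whose extrinsic GJMS operators have
bounded order when either dimension is even. Their operators factor on minimal
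submanifolds of Einstein manifolds. We prove that for submanifolds of dimension
at least two, their range of orders is exactly the range in which a natural
conformally covariant operator with this factorization exists, and that for
curves there is no restriction. We also find the exact range for factorization
on totally geodesic submanifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The GJMS operators~\cite{GJMS} are conformally covariant corrections of the
powers $(-\D)^\ell$ of the Laplacian. In odd dimensions $k\geq 3$ there is one
for each $\ell$. In even dimensions $k\geq 4$ the family stops at $2\ell=k$, and
by theorems of Graham~\cite{Gr} and Gover--Hirachi~\cite{GH} it cannot be
continued. In this paper we solve the corresponding existence problem for
submanifolds, where the operators are allowed to depend on the embedding.

Let $\Si^k$ be a submanifold of a Riemannian manifold $(M^n,g)$, with induced
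metric $h$. We call a natural differential operator $P_{2\ell}$ on $\Si$ (see
\S\ref{notation}) {\it conformally covariant} if
\begin{equation}\label{Ptransform}
\widehat{P}_{2\ell} = e^{(-k/2-\ell)\,\om|_\Si}\circ P_{2\ell}\circ
e^{(k/2-\ell)\,\om|_\Si}
\end{equation}
whenever $\gh=e^{2\om}g$ with $\om\in C^\infty(M)$. Case, Graham and
Kuo~\cite{CGK} obtained such operators by extending $\Si$ to an asymptotically
minimal submanifold of a Poincar\'e metric for $g$ and applying the construction
of Graham--Zworski~\cite{GZ} to the induced metric. Their main theorem gives a
formally self-adjoint operator with leading term $(-\D_h)^\ell$ provided that
both of the following hold:
\begin{gather}
n \text{ is odd}\quad\text{or}\quad 2\ell<n,\label{condn}\\
k \text{ is odd}\quad\text{or}\quad 2\ell\leq k+2.\label{condk}
\end{gather}
The first condition comes from the expansion of the Poincar\'e metric and the
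second from that of the minimal submanifold. They also proved that if
$\Ric(g)=\la(n-1)g$ and $\Si$ is minimal, then
\begin{equation}\label{Pfactor}
P_{2\ell} = \prod_{j=1}^\ell (-\D_h + \la c_j),\qquad
c_j=(\tfrac{k}{2}+j-1)(\tfrac{k}{2}-j).
\end{equation}
They asked whether conformally covariant operators exist for every $\ell$ in
higher codimension when $k$ or $n$ is even \cite[\S1]{CGK}. Our first theorem
shows that they do.

\begin{theorem}\label{main}
Let $n\geq 3$ and $1\leq k\leq n-1$. For every $\ell\geq 1$ there is a natural,
formally self-adjoint, conformally covariant operator $P_{2\ell}$ with leading
term $(-\D_h)^\ell$ on $k$-dimensional submanifolds of $n$-dimensional
Riemannian manifolds. It is the operator of \cite{CGK} when \eqref{condn} and
\eqref{condk} hold. If $\Ric(g)=\la(n-1)g$, then $P_{2\ell}$ is given by
\eqref{Pfactor} in each of the following cases:
\begin{enumerate}
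\item $\Si$ is minimal, and \eqref{condn} and \eqref{condk} hold;
\item $\Si$ is totally geodesic, and \eqref{condn} holds;
\item $\Si$ is totally geodesic, and $\Ric(h)=\la(k-1)h$.
\end{enumerate}
\end{theorem}

Case (1) is the result of \cite{CGK} just quoted. Case (3) includes all minimal
curves. The formula $P_{2\ell}1=(k/2-\ell)Q_{2\ell}$ now defines noncritical
extrinsic $Q$-curvatures of all orders.

One would like to remove the restrictions in case (1) as well. There is some
evidence that this should be possible: by \cite[Theorem 1.3]{CGK}, the products
\eqref{Pfactor} obey \eqref{Ptransform} for every $\ell$ if both $g$ and $\gh$
are Einstein and make $\Si$ minimal. Our second theorem shows that it is not.
Each of the two conditions is necessary, however the operator is constructed.

\begin{theorem}\label{nonexistence}
Let $2\leq k\leq n-1$, and let $P_{2\ell}$ be any natural operator on
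$k$-dimensional submanifolds of $n$-dimensional Riemannian manifolds which
satisfies \eqref{Ptransform}.
\begin{enumerate}
\item If $k$ is even and $2\ell>k+2$, then $P_{2\ell}\neq(-\D_h)^\ell$ on some
minimal submanifold of Euclidean space $\R^n$.
\item If $n$ is even and $2\ell\geq n$, then $P_{2\ell}\neq(-\D_h)^\ell$ on some
totally geodesic submanifold of a Ricci-flat manifold.
\end{enumerate}
\end{theorem}

Nothing is assumed here about self-adjointness or the leading term. The
statement is local, so the manifolds in it need not be complete. Since
\eqref{Pfactor} reduces to $(-\D_h)^\ell$ when $\la=0$, the two theorems
together give the following classification.

\begin{corollary}\label{classification}
Let $n\geq 3$, $1\leq k\leq n-1$ and $\ell\geq 1$.
\begin{enumerate}
\item There is a natural conformally covariant operator satisfying
\eqref{Pfactor} on all minimal submanifolds of Einstein manifolds if and only if
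$k=1$ or both \eqref{condn} and \eqref{condk} hold.
\item There is a natural conformally covariant operator satisfying
\eqref{Pfactor} on all totally geodesic submanifolds of Einstein manifolds if
and only if $k=1$ or \eqref{condn} holds.
\end{enumerate}
\end{corollary}

Operators of all orders were previously available in some cases. For odd
$k\geq 3$ there are the GJMS operators of $h$, and for curves one can use the
projective parameter induced by the conformal structure~\cite{BE}. For
hypersurfaces, Gover and Waldron~\cite{GoW} obtained operators of all even
orders from the singular Yamabe problem and tractor calculus; see \cite{CG} for
a comparison with \cite{CGK}. So the main new case of the existence statement is
$k$ even and $n-k\geq 2$. Blitz and \v{S}ilhan~\cite{BS} have studied the
analog of the singular Yamabe method in higher codimension, where it meets
obstructions at low order. Case, Khaitan, Lin, Tyrrell and Yuan~\cite{CKLTY}
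have developed the ambient form of the minimal extension and used it to
construct scalar invariants; for $k$ even it has the same finite order
obstruction as in \cite{CGK}.

To prove Theorem~\ref{main}, we keep the well-defined part of the induced metric
on the minimal extension and continue it to infinite order by a different rule.
This is possible because each Taylor coefficient of order at least $k+2$ of an
even asymptotically hyperbolic metric can be corrected by lower coefficients to
give a conformally invariant tensor, and these tensors can be prescribed freely.
They measure the failure of the Einstein condition. In this they resemble the
conformal fundamental forms of Blitz--Gover--Waldron~\cite{BGW} and the boundary
scalars of Gover--Kopi\'nski--Waldron~\cite{GKW}. For $k$ even, the essential
information supplied by the embedding is the coefficient of order $k$. The idea
that one additional tensor at this order permits an invariant continuation to
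infinite order is due to Graham and Hirachi~\cite{GrH}, who used expansions with
logarithms.

To prove Theorem~\ref{nonexistence}, we subtract from $P_{2\ell}$ the
Graham--Zworski operator of an arbitrary extension and expand the difference
about the flat model. As in \cite{Gr}, the contradiction comes from the
symmetries of that model. Factorization forces the lowest order term of the
difference to vanish on perturbations of product form. We show that special
conformal transformations generate from these a perturbation which leaves
$(M,g,\Si)$ unchanged but changes the Graham--Zworski operator.

The paper is organized as follows. In \S\ref{notation} we fix notation, and in
\S\ref{background} we state the results of \cite{FG,GZ,CGK} that we use.
Theorem~\ref{main} is proved in \S\ref{allorders}. In \S\ref{flat} we set up the
expansion about the flat model. The two parts of Theorem~\ref{nonexistence} are
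proved in \S\ref{euclidean} and \S\ref{ricciflat}. These last three sections do
not depend on \S\ref{allorders}.

\section{Notation and Conventions}\label{notation}

All manifolds are smooth and all constructions are local. Latin indices $i$,
$j$, $l$ refer to $M$ and Greek indices to $\Si$. The mean curvature vector $H$
is $1/k$ times the trace of the second fundamental form. The Laplacian on
functions and on tensors is $\D=\tr\na^2$. We write $\tf$ for the trace-free
part of a symmetric $2$-tensor, $\cL$ for the Lie derivative, and $\de$ for the
Euclidean metric. Juxtaposition of $1$-forms denotes the symmetric product.

Coordinates $z=(x,y)\in\R^k\times\R^{n-k}$ on $M$ are {\it adapted} if
$\Si=\{y=0\}$ and the $x$ and $y$ coordinate directions are orthogonal along
$\Si$. We use the notion of naturality of \cite[\S2]{CGK}. Thus a {\it natural}
operator assigns to each $\Si^k\subset(M^n,g)$ a linear differential operator on
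$\Si$, subject to two requirements. It commutes with isometries of pairs
$(M,\Si)$. And in adapted coordinates its coefficients are universal polynomials
in the values on $\Si$ of $g^{-1}$, $g$ and finitely many derivatives of $g$.
Natural tensors on $\Si$ are defined in the same way.

A function or tensor on $\Si\times[0,\ep)_r$ or $M\times[0,\ep)_r$ is {\it even}
if its Taylor series at $r=0$ is invariant under $r\mapsto -r$. A diffeomorphism
is even if its Taylor series commutes with this reflection. A submanifold of
$M\times[0,\ep)$ is even if it is locally the graph $y=u(x,r)$ of an even
function.

\section{Background: Even Asymptotically Hyperbolic Metrics}\label{background}

An {\it even asymptotically hyperbolic metric} on $\Si^k\times(0,\ep)$ is a
metric $h_+=r^{-2}\hb$, where $\hb$ is a smooth even metric on
$\Si\times[0,\ep)$ and $|dr|_{\hb}=1$ at $r=0$. A {\it representative} is a
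metric on $\Si$ conformal to $\hb|_{T\Si}$. For each representative $h$ there is
an even diffeomorphism, restricting to the identity on $\Si$ and unique near
$\Si$, which puts $h_+$ in the {\it normal form}
\begin{equation}\label{normalform}
h_+=r^{-2}(dr^2+h_r),\qquad h_r\sim h+h_2r^2+h_4r^4+\cdots .
\end{equation}
See \cite[\S5]{GL} and \cite[Chapter 4]{FG}. If $h=\hb|_{T\Si}$, each $h_{2j}$
is a universal polynomial in $h^{-1}$ and the derivatives of $\hb$ at $r=0$
\cite[\S4]{CGK}.

\begin{lemma}\label{truncation}
Let $m\geq 1$. If $|h_+'-h_+|_{h_+}=O(r^m)$, then the normal forms of $h_+$ and
$h_+'$ relative to any representative have the same coefficients $h_{2j}$ for
$2j<m$.
\end{lemma}
\begin{proof}
We may assume that $h_+$ is in normal form. The normal form defining function
$r'=e^\phi r$ of $h'_+$ is determined by $\phi|_\Si=0$ and
\[
2\langle dr,d\phi\rangle+r|d\phi|^2=r^{-1}(1-|dr|^2)=O(r^{m-1}),
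\]
where the inner products are those of $r^2h'_+$. So $\phi=O(r^m)$, and the
gradient of $r'$ for $(r')^2h'_+$ is $\pa_r+O(r^m)$. The normalizing
diffeomorphism is obtained by flowing from $\Si$ along this gradient, so it is
the identity modulo $O(r^{m+1})$.
\end{proof}

Set $E=\Ric(h_+)+kh_+$. For a metric in normal form, the Gauss, Codazzi and
Riccati equations of the level sets of $r$ give
\begin{equation}\label{E}
\begin{aligned}
E_{\al\be}&=\Big(\Ric(h_r)-\tfrac12h''+\tfrac12h'h_r^{-1}h'-\tfrac14(\tr h')h'
+\frac{k-1}{2r}h'+\frac{\tr h'}{2r}h_r\Big)_{\al\be},\\
E_{r\al}&=\tfrac12\big(\dv h'-d\tr h'\big)_\al,\\
E_{rr}&=-\tfrac12\tr h''+\tfrac14|h'|^2+\frac{\tr h'}{2r}.
\end{aligned}
\end{equation}
Here $h'=\pa_rh_r$, $h''=\pa_r^2h_r$, and traces, norms and divergences refer to
$h_r$. In particular, consider
\begin{equation}\label{canonical}
h_+=r^{-2}\big(dr^2+(1-\tfrac14\la r^2)^2h\big).
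\end{equation}
For this metric $E=\Ric(h)-\la(k-1)h$.

Next we recall the operators of \cite{GZ}, in the form given in
\cite[\S4]{CGK}. Put $h_+$ in normal form relative to $h$, let $\sigma=r^2$, and
set
\begin{equation}\label{cD}
\cD=4\sigma\pa_\sigma^2+4(1-\ell)\pa_\sigma+\D_{h_r}
+\tr(h_r^{-1}\pa_\sigma h_r)\big(2\sigma\pa_\sigma+\tfrac k2-\ell\big).
\end{equation}
This is
$r^{\ell-k/2-2}\circ(\D_{h_+}+k^2/4-\ell^2)\circ r^{k/2-\ell}$. Each
$f\in C^\infty(\Si)$ has an extension $F$, smooth in $\sigma$, with
$\cD F=O(\sigma^{\ell-1})$. The operator $\cP_{2\ell}=\cP_{2\ell}(h_+,h)$ is
defined by
\[
\big(\sigma^{1-\ell}\cD F\big)\big|_{\sigma=0}=a_\ell\,\cP_{2\ell}f,\qquad
a_\ell^{-1}=(-1)^\ell4^{\ell-1}(\ell-1)!^2 .
\]

\begin{proposition}[{\cite{GZ}, \cite[Proposition 4.1, Lemma 4.8]{CGK}}]
\label{GZ}
The operator $\cP_{2\ell}(h_+,h)$ is formally self-adjoint and has leading term
$(-\D_h)^\ell$. It transforms by \eqref{Ptransform} when $h_+$ is fixed and $h$
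is replaced by $e^{2\om}h$. Its coefficients are universal polynomials in
$h^{-1}$ and the derivatives of $h,h_2,\dots,h_{2\ell}$.
\end{proposition}

Now let $\Si^k\subset(M^n,g)$ with $n\geq 3$. An {\it even Poincar\'e metric}
for $g$ is an even asymptotically hyperbolic metric $g_+=r^{-2}(dr^2+g_r)$ with
$g_0=g$ for which $|\Ric(g_+)+ng_+|_{g_+}$ is $O(r^\infty)$ if $n$ is odd and
$O(r^n)$ if $n$ is even. It exists, and its coefficients $g_{2j}$ are natural
tensors of $g$ if $n$ is odd or $2j<n$ \cite{FG}. The submanifold $\Si$ is the
boundary of an even submanifold $Y$ which is asymptotically minimal for $g_+$
\cite{GrW,GR}, \cite[Proposition 3.1]{CGK}. In adapted coordinates, $Y$ is a
graph
\begin{equation}\label{Ygraph}
y=\tfrac12Hr^2+O(r^4).
\end{equation}
Set
\[
N=\begin{cases}
k+2&\text{if $k$ is even},\\
n&\text{if $k$ is odd and $n$ is even},\\
\infty&\text{if $k$ and $n$ are odd}.
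\end{cases}
\]

\begin{proposition}[{\cite[\S\S3--4]{CGK}}]\label{CGK}
The metric $h_+$ induced by $g_+$ on $Y$ is even and asymptotically hyperbolic.
\begin{enumerate}
\item Up to diffeomorphisms restricting to the identity on $\Si$ and errors of
norm $O(r^N)$, it depends only on $\Si$ and the conformal class of $g$.
\item For $2j<N$, its normal form coefficients $h_{2j}$ relative to $h$ are
natural tensors.
\item If $\Ric(g)=\la(n-1)g$ and $\Si$ is minimal, one can take
$g_r=(1-\frac14\la r^2)^2g$ and $Y=\Si\times[0,\ep)$. Then $h_+$ is
\eqref{canonical}, and $\cP_{2\ell}(h_+,h)$ is the product \eqref{Pfactor} for
every $\ell$.
\end{enumerate}
\end{proposition}

\section{Operators of All Orders}\label{allorders}

We begin with the invariant tensors which will replace the higher Taylor
coefficients. No submanifold is involved in this step.

\begin{proposition}\label{Theta}
Let $m\geq k+2$ be even. To each even asymptotically hyperbolic metric $h_+$ and
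representative $h$ one can assign, locally and equivariantly under
diffeomorphisms, a symmetric $2$-tensor $\Theta_m(h_+,h)$ on $\Si$ with the
following properties.
\begin{enumerate}
\item $\Theta_m(h_+,e^{2\om}h)=e^{(2-m)\om}\Theta_m(h_+,h)$.
\item In terms of the normal form \eqref{normalform},
\[
\Theta_m(h_+,h)=h_m+\Theta'_m(h,h_2,\dots,h_{m-2}),
\]
where $\Theta'_m$ is a universal polynomial in $h^{-1}$ and the derivatives of
its arguments.
\item If $\Ric(h_+)=-kh_+$, then $\Theta_m(h_+,h)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $h_+$ in normal form. In this proof, a tensor is called $O(r^s)$ if its
components in the frame $r\pa_r,r\pa_\al$ are $r^s$ times smooth functions. On
such components, $\D=\D_{h_+}$ acts as a polynomial in $r\pa_r,r\pa_\al$ with
smooth matrix coefficients. By \eqref{E} we have $E=O(r^2)$.

We need the indicial operator of $\D$ (cf.\ \cite[\S2]{GL}). Let $e_0=r\pa_r$,
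and let $r^{-1}e_\al$ be a smooth $h_r$-orthonormal frame. Modulo $O(r)$, the
frame $e_0,e_\al$ is parallel in the direction $e_0$, and
\[
\na_{e_\al}e_0=-e_\al,\qquad \na_{e_\al}e_\be=\de_{\al\be}e_0 .
\]
Let $J_\al$ be the infinitesimal rotation given by the right-hand sides. Then
for $S=O(1)$,
\begin{equation}\label{indicial}
\D(r^sS)=r^s\Big(s(s-k)+\sum_\al J_\al^2\Big)S+O(r^{s+1}).
\end{equation}
The trace-free symmetric $2$-tensors are the direct sum of the tangential
trace-free tensors, the span of the $e^0e^\al$, and the span of
$k(e^0)^2-\sum(e^\al)^2$. On these three summands $\sum J_\al^2$ acts by $-2$,
$-(k+3)$ and $-(2k+2)$, respectively.

Define polynomials
\[
q(\tau)=\prod_{j=0}^{m-1}\big(\tau-j(j-k)\big),\qquad
p(\tau)=q(\tau+2)\,q(\tau+k+3)\,q(\tau+2k+2).
\]
By \eqref{indicial}, the factor of $q(\D)$ with index $j$ takes $O(r^j)$
functions to $O(r^{j+1})$ functions. The product of the three factors of $p(\D)$
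with index $j$ does the same for trace-free symmetric $2$-tensors. Hence, for
every $h_+$,
\[
q(\D)\tr E=O(r^m),\qquad p(\D)\tf E=O(r^m).
\]
Let $\nu=m(m-k)$. For $0\leq j<m$ we have $\nu-j(j-k)=(m-j)(m+j-k)>0$. So
$q(\tau)>0$ for $\tau\geq\nu$, and therefore $p(\nu-2)>0$. We can thus define
\begin{equation}\label{Thetadef}
\Theta_m=
\frac{2\tf_h\big[\big(r^{2-m}p(\D)\tf E\big)\big|_{T\Si}\big]}{m(k-m)\,p(\nu-2)}
+\frac{\big(r^{-m}q(\D)\tr E\big)\big|_{\Si}}{km(k+1-m)\,q(\nu)}\,h .
\end{equation}
The quantities $p(\D)\tf E$ and $q(\D)\tr E$ depend only on $h_+$. Replacing $h$
by $e^{2\om}h$ replaces $r$ by $e^\om r+O(r^2)$. This proves (1), and (3) is
clear. It is also clear that $\Theta_m$ is a universal polynomial in $h^{-1}$
and the derivatives of finitely many $h_{2j}$.

To prove (2), it suffices to show that adding $r^mA+O(r^{m+2})$ to $h_r$ adds
$A$ to $\Theta_m$. By \eqref{E}, the resulting change in $E$ is
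\[
\frac m2\,r^{m-2}\Big((k-m)A+(\tr_h A)h-(m-2)(\tr_h A)\,dr^2\Big)
\]
modulo $O(r^{m+1})$ tensors. Its $h_+$-trace is $m(k+1-m)r^m\tr_hA$ to leading
order, and its tangential trace-free part is $\frac m2(k-m)r^{m-2}\tf_hA$. The
coefficients of $\D$, $\tr$ and $\tf$ change by $O(r^m)$. Since $E=O(r^2)$, these
latter changes do not affect \eqref{Thetadef}. By \eqref{indicial}, $q(\D)$
multiplies the leading term of the trace by $q(\nu)$, and $p(\D)$ multiplies
that of the tangential trace-free part by $p(\nu-2)$ without mixing the three
summands. So $\Theta_m$ changes by $\tf_hA+\frac1k(\tr_hA)h=A$.
\end{proof}

For the existence statement of Theorem~\ref{main} it would be enough to continue
$h_+$ by requiring $\Theta_m=0$ for $m\geq N$. To obtain the factorization in
case (2) we prescribe other values, given by the next proposition.

\begin{proposition}\label{Xi}
Let $m\geq k+2$ be even, with $m<n$ if $n$ is even. There is a natural symmetric
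$2$-tensor $\Xi_m$ on $\Si\subset(M,g)$ such that
$\widehat\Xi_m=e^{(2-m)\om|_\Si}\Xi_m$ when $\gh=e^{2\om}g$. If
$\Ric(g)=\la(n-1)g$ and $\Si$ is totally geodesic, then $\Xi_m=\Theta_m(h_+,h)$
with $h_+$ given by \eqref{canonical}.
\end{proposition}
\begin{proof}
At first let $g_+=r^{-2}(dr^2+g_r)$ be any even asymptotically hyperbolic metric
in normal form relative to $g$. Write $g_r$ as a smooth function of
$\rho=-r^2/2$ and extend it smoothly to $\rho>0$. Only finite jets at $\rho=0$
will matter. The associated ambient metric \cite[Chapters 3--4]{FG} is
\[
\gt=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_r
\]
on $\R_+\times M\times(-\ep,\ep)$. For $\rho<0$ it equals $s^2g_+-ds^2$ with
$s=rt$. The vector field $T=t\pa_t$ generates homotheties and satisfies
$\widetilde\na T=\mathrm{Id}$. Consequently the curvature tensor of $\gt$
vanishes when any argument is $T$.

Fix $p\in\Si$. Let $\pt=(1,p,0)$, and set
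\[
V_p=\R\pa_t\oplus T_p\Si\oplus\R(\pa_\rho-H),\qquad \Yb_p=\exp_{\pt}(V_p),
\]
where $\Yb_p$ is regarded as a germ at $\pt$. We claim that $T$ is tangent to
$\Yb_p$. Along a geodesic $c(\tau)=\exp_{\pt}(\tau v)$ with $v\in V_p$, the field
$T-\tau\dot c$ is parallel. So $\tau(T-\tau\dot c)$ is a Jacobi field. It
vanishes at $\tau=0$ and has initial derivative $T\in V_p$, so it is tangent to
$\Yb_p$. Since $\dot c$ is also tangent, the claim follows.

Thus in adapted coordinates $\Yb_p$ is a graph $y=u_p(x,\rho)$ with $u_p$
independent of $t$. Let $Y_p\subset M\times[0,\ep)$ be the even submanifold
$y=u_p(x,-r^2/2)$. Its boundary is tangent to $\Si$ at $p$. Let $h^p_+$ be the
metric induced by $g_+$ on $Y_p$ and $h^p$ the metric induced by $g$ on
$\pa Y_p$. Define
\[
\Xi_m(p)=\Theta_m(h_+^p,h^p)(p)\in S^2T_p^*\Si .
\]

Parametrize $V_p$ by its $(t,x,\rho)$ components. The Taylor coefficients of
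$\exp_{\pt}|_{V_p}$ are universal polynomials in $g^{-1}$ and the derivatives
$\pa_z^Ig_{2j}$ at $p$. The $(t,x,\rho)$ components of this map have
differential the identity at the origin, so the Taylor coefficients of $u_p$ are
polynomials of the same kind. Hence so are the components of $\Xi_m(p)$. Center
the coordinates at $p$ and pull back $g_+$ by the dilation $(z,r)\mapsto(bz,br)$,
$b>0$. This multiplies $\pa_z^Ig_{2j}(p)$ by $b^{|I|+2j}$. By
Proposition~\ref{Theta}(1), it multiplies the components of $\Xi_m(p)$ by $b^m$.
Therefore $\Xi_m$ involves only the $g_{2j}$ with $2j\leq m$.

Now take $g_+$ to be an even Poincar\'e metric. By the assumption on $m$, the
tensor $\Xi_m$ is independent of the choice of $g_+$ and is natural. By
\eqref{Ygraph}, $V_p$ is the tangent space at $\pt$ to the lift $\R_+\times Y$ of
the minimal extension. Let $\varphi$ be the even diffeomorphism putting $g_+$ in
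normal form relative to $\gh$. Then $\varphi^*g_+$ is an even Poincar\'e metric
for $\gh$, with minimal extension $\varphi^{-1}(Y)$. Lift $\varphi$ to the
ambient space by keeping $s$ fixed. Since $\varphi$ is even, the lift is smooth
up to $\rho=0$. It is an isometry of the ambient metrics and matches the lifts
of the minimal extensions. After composing with a dilation in $t$, it therefore
matches the two spaces $V_p$, and so the two germs $\Yb_p$ to infinite order.
Thus the two metrics $h_+^p$ are isometric to infinite order at $p$, and the
transformation law follows from Proposition~\ref{Theta}(1).

Finally, suppose that $g$ is Einstein and $\Si$ is totally geodesic, and take
$g_r=(1-\frac14\la r^2)^2g$. Then $\gt$ is a warped product with fiber $(M,g)$
over the $(t,\rho)$ plane. So $\R_+\times\Si\times(-\ep,\ep)$ is totally
geodesic, and its germ at $\pt$ is $\Yb_p$. Hence $h_+^p$ is \eqref{canonical}.
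\end{proof}

If $n$ is even and $m\geq n$, we set $\Xi_m=0$. Observe that $N\geq k+2$ unless
$n$ is even and $k=n-1$.

\begin{theorem}\label{completion}
Suppose that $N\geq k+2$. To each $\Si^k\subset(M^n,g)$ one can assign, to
infinite order, an even asymptotically hyperbolic metric
$h_+^*=r^{-2}(dr^2+h^*_r)$ with $h^*_0=h$ and with the following properties.
\begin{enumerate}
\item Every coefficient $h_m^*$ is natural. For $m<N$ it equals the coefficient
$h_m$ of Proposition~\ref{CGK}.
\item The metric assigned to $\gh=e^{2\om}g$ agrees to infinite order with the
normal form of $h_+^*$ relative to $\hh$.
\item Suppose that $\Ric(g)=\la(n-1)g$ and $\Si$ is totally geodesic. Then
$h_r^*=(1-\frac14\la r^2)^2h+O(r^n)$. The error vanishes to infinite order if
$n$ is odd or if $\Ric(h)=\la(k-1)h$.
\end{enumerate}
\end{theorem}
\begin{proof}
Set $h_m^*=h_m$ for even $m<N$. For even $m\geq N$, define recursively
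\[
h_m^*=\Xi_m-\Theta'_m(h,h_2^*,\dots,h^*_{m-2}).
\]
Borel's lemma gives a metric with these coefficients, and (1) holds. By
Proposition~\ref{Theta}(2), the Taylor series of $h_r^*$ is characterized by its
coefficients of order less than $N$ together with the equations
\begin{equation}\label{prescribe}
\Theta_m(h_+^*,h)=\Xi_m,\qquad m\geq N.
\end{equation}

Consider the normal form of $h^*_+$ relative to $\hh$. By Lemma~\ref{truncation}
and Proposition~\ref{CGK}(1), its coefficients of order less than $N$ are those
assigned to $\gh$. The two sides of \eqref{prescribe} have the same conformal
transformation law, so $\Theta_m(h_+^*,\hh)=\widehat\Xi_m$ for $m\geq N$. This
proves (2).

In the situation of (3), the metric \eqref{canonical} has the required
coefficients of order less than $N$ by Proposition~\ref{CGK}(3). By
Proposition~\ref{Xi}, it satisfies \eqref{prescribe} if $n$ is odd or $m<n$. If
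$\Ric(h)=\la(k-1)h$, then it is Einstein, so both sides of \eqref{prescribe}
vanish for the remaining $m$. Now (3) follows by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If \eqref{condn} and \eqref{condk} hold, take the operator of
\cite[Theorem 1.1]{CGK}. It satisfies \eqref{Pfactor} in all three cases by
\cite[Theorem 1.2]{CGK}.

Suppose that one of the conditions fails and that $N\geq k+2$. Set
$P_{2\ell}=\cP_{2\ell}(h_+^*,h)$. By Proposition~\ref{GZ} and parts (1) and (2)
of Theorem~\ref{completion}, this operator is natural, formally self-adjoint and
conformally covariant, with leading term $(-\D_h)^\ell$. In cases (2) and (3) of
Theorem~\ref{main}, the coefficients $h^*_{m}$ with $m\leq2\ell$ are those of
\eqref{canonical}, by Theorem~\ref{completion}(3). So \eqref{Pfactor} follows
from Proposition~\ref{CGK}(3).

It remains to treat $n$ even, $k=n-1$ and $2\ell\geq n$. Then $k\geq3$ is odd,
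and we take the GJMS operator of $h$. This is $\cP_{2\ell}(h_+,h)$ for an even
Poincar\'e metric $h_+$ of $h$, so it has the required general properties. Only
case (3) can occur, and then \eqref{canonical} is such a Poincar\'e metric.
\end{proof}

\section{Perturbations of the Flat Model}\label{flat}

From now on, $2\leq k\leq n-1$ and $P_{2\ell}$ is a natural operator satisfying
\eqref{Ptransform}. We work in the half space with coordinates $(z,r)=(x,y,r)$.
The flat model is
\[
g_+^0=r^{-2}(dr^2+|dz|^2),\qquad Y^0=\{y=0\},\qquad h_+^0=r^{-2}(dr^2+|dx|^2).
\]
It is preserved by the reflection $\iota(x,y,r)=(x,-y,r)$ and by the local flows
of the even Killing fields
\begin{equation}\label{Killing}
K_\al=(|z|^2+r^2)\pa_\al-2x^\al(z^i\pa_i+r\pa_r),\qquad \al=1,2 .
\end{equation}
These are tangent to $Y^0$ because $k\geq2$.

Let $g_+$ be any even asymptotically hyperbolic metric defined near a boundary
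point of the half space, and let $Y$ be any even graph $y=u(x,r)$. No Einstein
or minimality condition is imposed. Let $g$ be the metric induced by $r^2g_+$ on
$\{r=0\}$, let $\Si=\pa Y$, and let $h_+$ and $h$ be the metrics induced by $g_+$
on $Y$ and by $g$ on $\Si$. Define
\[
\Phi(g_+,Y)=P_{2\ell}(g,\Si)-\cP_{2\ell}(h_+,h).
\]
We regard this as a differential operator in $x$. Its coefficients are smooth
functions of finite jets of $r^2g_+$ and $u$ along $\Si$.

We will use two properties of $\Phi$. First, let $\varphi$ be an even
diffeomorphism such that $\varphi^{-1}(Y)$ is again a graph. Naturality and
conformal covariance of the two terms give
\begin{equation}\label{Phicov}
\Phi(\varphi^*g_+,\varphi^{-1}Y)
=e^{(-k/2-\ell)\om}\circ\varphi^*\Phi(g_+,Y)\circ e^{(k/2-\ell)\om},
\end{equation}
where $e^\om$ is the restriction of $r/\varphi^*r$ to $\varphi^{-1}(\Si)$.
Second, if $h_r$ is independent of $r$, then \eqref{cD} gives
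$\cP_{2\ell}=(-\D_h)^\ell$. Hence
\begin{equation}\label{Phiproduct}
\Phi\big(r^{-2}(dr^2+g),\,\Si\times[0,\ep)\big)=P_{2\ell}(g,\Si)-(-\D_h)^\ell .
\end{equation}

Let $\dot\cP[\kappa]$ denote the derivative of
$h_+\mapsto\cP_{2\ell}(h_+,r^2h_+|_{T\Si})$ at $h_+^0$ in the direction
$\kappa$. This and all linearizations below are extended complex linearly. The
following lemma shows that the second term of $\Phi$ detects perturbations which
vanish at the boundary. Part (1) is also a consequence of
\cite[Lemma 4.8]{CGK}.

\begin{lemma}\label{detect}
Let $m\geq2$ be even and let $A$ be a complex symmetric $2$-tensor field on
$\R^k$. Then $\dot\cP[r^{m-2}A]\neq0$ in each of the following cases:
\begin{enumerate}
\item $2\ell=m\neq k$ and $\tr A\not\equiv0$;
\item $2\ell>m$ and $\tf A\not\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $m=2\mu$, $h_r=\de+t\sigma^\mu A$ and $F=\sum F_j\sigma^j$, with $F_0=f$
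and $F_j=0$ for $j<0$. The coefficient of $\sigma^j$ in $\cD F$ is
$G_j-4(j+1)(\ell-1-j)F_{j+1}$, where
\[
G_j=\D F_j+t\mu\big(2(j+1-\mu)+\tfrac k2-\ell\big)(\tr A)F_{j+1-\mu}
+t\dot\D F_{j-\mu}+O(t^2).
\]
Here $\D$ is the Euclidean Laplacian and
$\dot\D=-A^{\al\be}\pa_\al\pa_\be$ modulo first order terms. Thus $F_{j+1}$ is a
positive constant times $G_j$ for $j<\ell-1$, and
$G_{\ell-1}=a_\ell\cP_{2\ell}f$. At $t=0$, each $F_j$ with $j<\ell$ is a positive
multiple of $\D^jf$.

Let $\dot G_j$ be the derivative at $t=0$. Then $\dot G_j=0$ for $j<\mu-1$, and
$\dot G_{\mu-1}=\mu(k/2-\ell)(\tr A)f$. This proves (1). For
$\mu\leq j\leq\ell-1$, induction gives
\[
\dot G_j=b_j(\tr A)\D^{j+1-\mu}f-b_j'A^{\al\be}\pa_\al\pa_\be\D^{j-\mu}f
\]
modulo terms with fewer derivatives of $f$. Here $b_j$ and $b_j'$ are constants,
and $b'_j>0$ because all contributions to it have the same sign. So the symbol
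of $\dot G_{\ell-1}$ can vanish only if $A^{\al\be}\eta_\al\eta_\be$ is a
multiple of $|\eta|^2$ at each point. This proves (2).
\end{proof}

Our perturbations will be exponential polynomials. For $\xi\in\C^d$, let
$\cE_\xi$ be the space of functions $e^{\xi\cdot z}f(z)$ on $\R^d$ with $f$ a
complex polynomial. The {\it degree} and {\it leading part} of such a function
are those of $f$. A constant coefficient operator $b(\pa)$ acts on $\cE_\xi$ as
multiplication by $b(\xi)$ plus an operator which lowers the degree. So if
$b(\xi)$ is invertible, then $b(\pa)$ is bijective, and its inverse preserves
degree and commutes with differentiation. This applies to square matrices of
operators as well.

\section{Minimal Submanifolds of Euclidean Space}\label{euclidean}

In this section we assume that $P_{2\ell}=(-\D_h)^\ell$ on all minimal
submanifolds of $\R^n$. For a real even function $u(x,r)$, let $Y_u$ be the graph
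$y=(u,0,\dots,0)$, and write $\Phi(u)=\Phi(g_+^0,Y_u)$. Then $\Phi(0)=0$ by
\eqref{Phiproduct}, and $\Phi(-u)=\Phi(u)$ by \eqref{Phicov} with
$\varphi=\iota$. So there is a symmetric bidifferential expression $B$, with
values in differential operators on $\R^k$, such that
\begin{equation}\label{Bdef}
\Phi(u_t)=t^2B(u,u)+O(t^3)
\end{equation}
for every smooth family $u_t=tu+O(t^2)$. Extend $B$ complex bilinearly. Set
\[
w=x^1+ix^2,\qquad
\cJ=(|x|^2+r^2)(\pa_1+i\pa_2)-2w\,(x^\be\pa_\be+r\pa_r-1).
\]

\begin{lemma}\label{Bprops}\hfill
\begin{enumerate}
\item If $u$ and $v$ are harmonic functions on $\R^k$, extended to be independent
of $r$, then $B(u,v)=0$.
\item If $u$ and $v$ are even functions with $B(u,v)=0$, then
$B(\cJ u,v)+B(u,\cJ v)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), by polarization it suffices to take $u=v$ real. Near a given point,
solve the Euclidean minimal graph equation with the Cauchy data of $tu$ on a
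hyperplane through that point. The Cauchy--Kovalevskaya theorem, with $t$ as an
additional variable, gives an analytic family of solutions $u_t(x)$. Uniqueness
for this problem and for its linearization gives $u_t=tu+O(t^2)$. By
\eqref{Phiproduct}, $\Phi(u_t)=0$. So $B(u,u)=0$ near the point.

For (2), let $\varphi_s$ be the flow of $K_\al$ and let $u$ be real. Near a given
point and for small $s$ and $t$, we have $\varphi_s^{-1}(Y_{tu})=Y_{u_{s,t}}$,
where $u_{s,t}=tu_s+O(t^2)$ and $u_s$ depends linearly on $u$. From
\eqref{Killing},
\[
\pa_su_s|_{s=0}=\cJ_\al u,\qquad
\cJ_\al=(|x|^2+r^2)\pa_\al-2x^\al(x^\be\pa_\be+r\pa_r-1).
\]
By \eqref{Phicov}, $\Phi(u_{s,t})=A_{s,t}\circ\Phi(tu)\circ A'_{s,t}$. Each of
$A_{s,t}$, $A'_{s,t}$ is a pullback by a local diffeomorphism of $\R^k$ composed
with multiplication by a function. They are smooth in $(s,t)$, and independent
of $u$ when $t=0$. Taking the coefficient of $t^2$ and polarizing, we obtain
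\[
B(u_s,v_s)=A_{s,0}\circ B(u,v)\circ A'_{s,0}.
\]
This identity extends to complex $u$ and $v$. If $B(u,v)=0$, differentiation in
$s$ gives $B(\cJ_\al u,v)+B(u,\cJ_\al v)=0$. Now use $\cJ=\cJ_1+i\cJ_2$.
\end{proof}

Up to a nonzero factor, the linearization at $Y^0$ of the minimal submanifold
equation for $g_+^0$ is
\[
Lu=\pa_r^2u-\frac{k+1}{r}\pa_ru+\D_xu .
\]
A direct calculation shows that $L\cJ=(\cJ-4w)L$. Let
$\cE=e^{\overline w}\,\C[x^1,\dots,x^k]$, and let $\cU$ be the space of solutions
of $Lu=0$ which are polynomials in $r^2$ with coefficients in $\cE$. Then
$\cJ\cU\subset\cU$.

\begin{proposition}\label{Bvanish}
If $v$ is a polynomial in $w$ and $u\in\cU$, then $B(v,u)=0$.
\end{proposition}
\begin{proof}
Let $\cN$ be the space of $u\in\cU$ such that $B(v,u)=0$ for all $v\in\C[w]$.
Polynomials in $w$ are harmonic, so by Lemma~\ref{Bprops}(1), $\cN$ contains the
harmonic elements of $\cE$. Since $\cJ w^j=-2(j-1)w^{j+1}$, the space $\C[w]$ is
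preserved by $\cJ$. So $\cJ\cN\subset\cN$ by Lemma~\ref{Bprops}(2).

We show that each $u=\sum_{j\leq d}r^{2j}u_j\in\cU$ lies in $\cN$, by induction
on $d$. The coefficient of $r^{2d}$ in $Lu=0$ shows that $u_d$ is harmonic. This
settles the case $d=0$. The operator $\pa_1+i\pa_2$ is bijective on $\cE$, since
it takes $\overline w$ to $2$. Hence $u_d=(\pa_1+i\pa_2)^df$ for a harmonic
$f\in\cE$. Then $\cJ^df\in\cN$, and $u-\cJ^df$ is an element of $\cU$ of degree
less than $d$ in $r^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonexistence}(1)]
Suppose the statement is false, so that the assumption of this section holds.
Let
\[
v=w^2,\qquad u=r^{k+2}e^{\overline w}.
\]
Since $k$ is even, $u\in\cU$. So $B(v,u)=0$ by Proposition~\ref{Bvanish}.

We now compute $B(v,u)$ directly. For the moment let $v=v(x)$ and $u$ be real,
with $u$ even and vanishing at $r=0$. The boundary of $Y_{sv+tu}$ does not depend
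on $t$, so the first term of $\Phi(sv+tu)$ does not contribute to the coefficient
of $st$. The induced metric on $Y_{sv+tu}$ is $h_+^0+r^{-2}(s\,dv+t\,du)^2$.
Therefore
\[
B(v,u)=-\dot\cP[r^{-2}dv\,du].
\]
The flow of the even vector field $W=u\sum_\al(\pa_\al v)\pa_\al$ preserves $r$
and fixes the boundary pointwise, so $\dot\cP[\cL_Wh_+^0]=0$. Since
$\cL_Wh_+^0=2r^{-2}(dv\,du+u\,\na^2v)$, where $\na^2v$ is the Euclidean Hessian,
we get
\[
B(v,u)=\dot\cP[r^{-2}u\,\na^2v].
\]
This holds for complex $v$ and $u$ by bilinearity. For our choice it reads
$B(v,u)=2\dot\cP[r^{k}e^{\overline w}(dw)^2]$. The tensor $(dw)^2$ is trace-free
and nonzero, and $2\ell>k+2$. So Lemma~\ref{detect}(2) with $m=k+2$ gives
$B(v,u)\neq0$, a contradiction.
\end{proof}

\begin{remark}
The tensor $u\,\na^2v$ corresponds to the contraction of the trace-free second
fundamental form with the undetermined coefficient of the minimal extension,
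which was identified in \cite[Lemma 5.5]{CGK}. Its trace vanishes, so there is no
contradiction when $2\ell=k+2$. This agrees with the existence of $P_{k+2}$
proved there.
\end{remark}

\section{Ricci-Flat Backgrounds}\label{ricciflat}

In this section we assume that $n\geq4$ and that $P_{2\ell}=(-\D_h)^\ell$ on all
totally geodesic submanifolds of Ricci-flat manifolds. We now fix $Y^0$ and vary
the metric. By \eqref{Phiproduct}, $\Phi(g_+^0,Y^0)=0$. Let $\dot\Phi[\kappa]$ be
the derivative of $g_+\mapsto\Phi(g_+,Y^0)$ at $g_+^0$ in the direction $\kappa$.
The linearization of the Ricci tensor at $\de$ is given by
\begin{equation}\label{linRic}
2\Ric'(\ga)_{ij}=-\D\ga_{ij}+\pa_i(\dv\ga)_j+\pa_j(\dv\ga)_i-\pa_i\pa_j\tr\ga .
\end{equation}

In order to use our assumption, we must realize solutions of $\Ric'(\ga)=0$ by
Ricci-flat metrics. We do so by the classical method for the analytic Cauchy
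problem for Einstein metrics; see \cite{K,AMM}.

\begin{lemma}\label{integrate}
Let $\ga$ be a real analytic symmetric $2$-tensor near $0\in\R^n$ with
$\Ric'(\ga)=0$ and $\iota^*\ga=\ga$. Near $0$ there is an analytic family of
$\iota$-invariant Ricci-flat metrics
\[
g^t=\de+t(\ga+\cL_W\de)+O(t^2),
\]
for some vector field $W$.
\end{lemma}
\begin{proof}
Let $s=z^1$, and let $a,b$ run from $2$ to $n$. Solve $2\pa_1W_1=-\ga_{11}$ and
$\pa_1W_a=-\ga_{1a}-\pa_aW_1$ with $W=0$ at $s=0$. After adding $\cL_W\de$ to
$\ga$, we may assume that $\ga_{1i}=0$ for all $i$.

For a metric $ds^2+G_s$, the equations $\Ric_{ab}=0$ can be solved for
$\pa_s^2G_s$. By the Cauchy--Kovalevskaya theorem they have a unique analytic
solution with given analytic data $G$ and $G'=\pa_sG_s$ at $s=0$. Instead of $G'$
we may prescribe $\pi=G'-(\tr_GG')G$. For such a solution, the contracted Bianchi
identity is a homogeneous linear first order system for $\Ric_{11}$ and
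$\Ric_{1a}$, solved for their $s$-derivatives. So the solution is Ricci-flat
provided that these components vanish at $s=0$. By the Gauss and Codazzi
equations, this amounts to
\begin{equation}\label{constraints}
\dv_G\pi=0,\qquad 4R_G=(\tr_GG')^2-|G'|_G^2,
\end{equation}
where $R_G$ is the scalar curvature.

Let $(G^t,\pi^t)$ be the data of $\de+t\ga$. They satisfy \eqref{constraints}
modulo $O(t^2)$. We look for exact solutions of the form
\[
G=e^{2\phi}G^t,\qquad \pi=\pi^t+2\theta\,dz^2,
\]
where $\phi$ is a function and $\theta$ is a $1$-form. The second equation of
\eqref{constraints} has order two in $\phi$ and order zero in $\theta$, and can
be solved for $\pa_2^2\phi$. The first has order one in both. At $t=0$ and
$\phi=0$, the derivative $\pa_2\theta$ enters it through
$\pa_2\theta_b+\de_{2b}\pa_2\theta_2$, so nearby it can be solved for
$\pa_2\theta$. Thus there is an analytic solution with
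$\phi=\pa_2\phi=0$ and $\theta=0$ on $z^2=0$, where $t$ is treated as an
additional variable. Uniqueness for this system and for its linearization shows
that $\phi$ and $\theta$ are $O(t^2)$.

Let $g^t$ be the Ricci-flat metric with these data. Then $g^0=\de$. The tensors
$\pa_tg^t|_{t=0}$ and $\ga$ solve the linearized evolution equation with the same
Cauchy data, so they are equal. Since $k\geq2$, the reflection $\iota$ fixes
$z^1$ and $z^2$. It therefore preserves each of the Cauchy problems above, and
$g^t$ is $\iota$-invariant by uniqueness.
\end{proof}

\begin{lemma}\label{kernel}\hfill
\begin{enumerate}
\item $\dot\Phi[\cL_Wg_+^0]=0$ for every even vector field $W$.
\item If $\dot\Phi[\kappa]=0$, then $\dot\Phi[\cL_{K_\al}\kappa]=0$ for
$\al=1,2$.
\item If $\ga$ is an analytic symmetric $2$-tensor on $\R^n$ with
$\Ric'(\ga)=0$, then $\dot\Phi[r^{-2}\ga]=0$.
\end{enumerate}
\end{lemma}
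\begin{proof}
We may assume that all the fields are real. By \eqref{Phicov},
$\dot\Phi[\iota^*\kappa]=\dot\Phi[\kappa]$. So in (1) and (3) we may average and
assume that $W$ and $\ga$ are $\iota$-invariant.

An invariant $W$ is tangent to $Y^0$. If $\varphi_t$ is its local flow, then
\eqref{Phicov} gives $\Phi(\varphi_t^*g_+^0,Y^0)=0$, which proves (1). For (2),
apply \eqref{Phicov} to $g_+^0+t\kappa$ and the flow $\varphi_s$ of $K_\al$. This
gives $\dot\Phi[\varphi_s^*\kappa]=0$ near any given point for small $s$, and we
differentiate in $s$. For (3), apply Lemma~\ref{integrate} at an arbitrary point
of $\{y=0\}$. This submanifold is totally geodesic for $g^t$, being the fixed set
of an isometry. So $\Phi(r^{-2}(dr^2+g^t),Y^0)=0$ by \eqref{Phiproduct}.
Differentiate in $t$ and use (1).
\end{proof}

Let $e_1,\dots,e_n$ be the standard basis of $\C^n$, and set
\[
\xi=e_1+ie_n,\qquad \zeta=\xi\cdot z=z^1+iz^n .
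\]
Let $\cS$ be the space of finite sums $\ga=\sum r^{2j}\ga_j$, where the $\ga_j$
are symmetric $2$-tensors on $\R^n$ with components in $\cE_\xi$, such that
$r^{-2}\ga$ solves the linearization at $g_+^0$ of $\Ric(g_+)=-ng_+$. By
\eqref{E}, with $n$ in place of $k$, the equations are
\begin{equation}\label{linEinstein}
\begin{gathered}
2\Ric'(\ga)=\pa_r^2\ga-\frac{n-1}{r}\pa_r\ga-\frac{\tr\pa_r\ga}{r}\,\de,\\
\dv\pa_r\ga=d\tr\pa_r\ga,\qquad \tr\big(\pa_r^2\ga-r^{-1}\pa_r\ga\big)=0 .
\end{gathered}
\end{equation}
Our goal is to show that the subspace
\[
\cS_0=\{\ga\in\cS:\dot\Phi[r^{-2}\ga]=0\}
\]
is all of $\cS$.

The fields $K_\al$ act on $\cS$ once we restore the normal form. Let $p$ be a
symmetric $2$-tensor on $\R^n$. From \eqref{Killing},
\[
\cL_{K_\al}(r^{2j-2}p)=r^{2j-2}\,\widetilde p+r^{2j}\pa_\al p
+4r^{2j-1}p_{\al l}\,dr\,dz^l,
\]
where $\widetilde p$ is a symmetric $2$-tensor on $\R^n$ obtained from $p$ by a
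first order operator with polynomial coefficients. For
$W=(j+1)^{-1}r^{2j+2}\sum_lp_{\al l}\pa_l$ we have
\[
\cL_Wg_+^0=4r^{2j-1}p_{\al l}\,dr\,dz^l
+\frac{r^{2j}}{j+1}(\pa_ip_{\al l}+\pa_lp_{\al i})\,dz^idz^l .
\]
Define $\cK_\al(r^{2j}p)$ to be $r^2$ times the difference of these two tensors.
Then
\begin{equation}\label{cK}
\begin{gathered}
\cK_\al(r^{2j}p)=r^{2j}\,\widetilde p+r^{2j+2}D^\al_jp,\\
(D^\al_jp)_{il}=\pa_\al p_{il}-\frac{1}{j+1}(\pa_ip_{\al l}+\pa_lp_{\al i}).
\end{gathered}
\end{equation}
Extend $\cK_\al$ linearly. It preserves $\cS$ by the diffeomorphism invariance of
the Einstein equation, and it preserves $\cS_0$ by parts (1) and (2) of
Lemma~\ref{kernel}.

Let $\cT$ be the space of symmetric $2$-tensors $p$ with components in $\cE_\xi$
such that $\D p=0$, $\dv p=0$ and $\tr p=0$. It is immediate from \eqref{cK} that
$D^\al_j\cT\subset\cT$.

\begin{lemma}\label{surjective}
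For every $j\geq0$, we have $\cT=D^1_j\cT+D^2_j\cT$.
\end{lemma}
\begin{proof}
We first prove the corresponding statement for symbols at $\xi$. Let
$Cp=(\dv p,\tr p)$. Its symbol is $C(\xi)p=(p\xi,\tr p)$; let
$\cT_\xi\subset S^2\C^n$ be the kernel. Set $Z=\Span\{e_2,\dots,e_{n-1}\}$, so
that $\xi^\perp=\C\xi\oplus Z$ for the complex bilinear dot product. Write
$v\odot v'=v\otimes v'+v'\otimes v$, and let $S^2_0Z$ be the trace-free part of
$S^2Z$. Then
\[
\cT_\xi=S_0^2Z\oplus(\xi\odot\xi^\perp).
\]
The symbols of $D^1_j$ and $D^2_j$ are
\[
D^1_j(\xi)p=p-\frac{\xi\odot pe_1}{j+1},\qquad
D^2_j(\xi)p=-\frac{\xi\odot pe_2}{j+1}.
\]
The first is the identity on $S^2_0Z$. The map $p\mapsto pe_2$ takes $S^2_0Z$
onto $Z$, since $\dim Z\geq2$, and takes $\xi\odot e_2$ to $\xi$. So
$D_j^2(\xi)\cT_\xi=\xi\odot\xi^\perp$. Hence there are linear maps
$S_1,S_2:S^2\C^n\to\cT_\xi$ with
\begin{equation}\label{symbolinverse}
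D^1_j(\xi)S_1+D^2_j(\xi)S_2=\mathrm{Id}\quad\text{on }\cT_\xi .
\end{equation}

The map $C(\xi):S^2\C^n\to\C^{n+1}$ is onto: the entries $p_{1l}$ can be used to
prescribe $p\xi$, and then $p_{22}$ to prescribe the trace. Let $R$ be a constant
right inverse. The operator $CR$ has symbol the identity at $\xi$, so it is
invertible on $\cE_\xi\otimes\C^{n+1}$. Set $\Pi=\mathrm{Id}-R(CR)^{-1}C$. Then
$C\Pi=0$ and $\Pi$ commutes with $\D$, so $\Pi$ maps harmonic tensors into $\cT$.
If $p$ takes values in $\cT_\xi$ and has degree at most $d$, then $Cp$ has degree
less than $d$, and hence so does $\Pi p-p$.

Now let $p\in\cT$ have degree $d$. Since $Cp=0$, its leading part takes values in
$\cT_\xi$. The tensors $\Pi S_1p$ and $\Pi S_2p$ lie in $\cT$. By
\eqref{symbolinverse},
\[
p-D^1_j\Pi S_1p-D^2_j\Pi S_2p
\]
is an element of $\cT$ of degree less than $d$. The lemma follows by induction
on $d$.
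\end{proof}

\begin{proposition}\label{generate}
$\cS_0=\cS$.
\end{proposition}
\begin{proof}
We first claim that for each $d\geq0$ and $p\in\cT$, there is an element of
$\cS_0$ equal to $r^{2d}p$ plus terms of lower degree in $r$. For $d=0$ this
follows from \eqref{linRic} and Lemma~\ref{kernel}(3). To pass from $d$ to $d+1$,
write $p=D^1_dp^1+D^2_dp^2$ with $p^\al\in\cT$, by Lemma~\ref{surjective}. Choose
$\ga^\al\in\cS_0$ with top term $r^{2d}p^\al$. By \eqref{cK},
$\cK_1\ga^1+\cK_2\ga^2$ is the required element.

We now show that each $\ga=\sum_{j\leq d}r^{2j}\ga_j\in\cS$ lies in $\cS_0$, by
induction on $d$. The top coefficients in \eqref{linEinstein} give
\[
\Ric'(\ga_d)=0,\qquad \dv\ga_d=\na\tr\ga_d\ \text{ if }d\geq1,\qquad
\tr\ga_d=0\ \text{ if }d\geq2 .
\]
The case $d=0$ is Lemma~\ref{kernel}(3).

If $d=1$, we first remove the trace of $\ga_1$. There is $\phi\in\cE_\xi$ with
$\D\phi=\tr\ga_1$. Indeed, $e^{-\zeta}\circ\D\circ e^\zeta=2\xi\cdot\pa+\D$ is
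surjective on polynomials, by induction on the degree, because $\xi\cdot\pa$ is
surjective on homogeneous polynomials. For
$W=\phi\,r\pa_r-\frac12r^2\sum_l(\pa_l\phi)\pa_l$ we have
\[
r^2\cL_Wg_+^0=-2\phi\,\de-r^2\na^2\phi .
\]
This lies in $\cS_0$ by Lemma~\ref{kernel}(1). After adding it to $\ga$, we have
$\tr\ga_1=0$.

So for every $d\geq1$ we may assume that $\ga_d$ is trace-free. It is then
divergence-free, and harmonic by \eqref{linRic}. Thus $\ga_d\in\cT$. By the
claim, we can subtract an element of $\cS_0$ so as to lower $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonexistence}(2)]
Suppose the statement is false. Since $n$ is even and $n>k\geq 2$, the
assumptions of this section hold. Let
\[
\ga=r^ne^\zeta(d\zeta)^2 .
\]
Since $\xi\cdot\xi=0$, the tensor $e^\zeta(d\zeta)^2$ lies in $\cT$. Hence $\ga$
satisfies \eqref{linEinstein}, and $\ga\in\cS$ because $n$ is even. By
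Proposition~\ref{generate}, $\dot\Phi[r^{-2}\ga]=0$.

On the other hand, $\ga$ vanishes at $r=0$, so this perturbation does not change
the first term of $\Phi$. Since $k<n$, we have $\zeta=x^1$ on $Y^0$. Therefore
\[
\dot\Phi[r^{-2}\ga]=-\dot\cP\big[r^{n-2}A\big],\qquad A=e^{x^1}(dx^1)^2 .
\]
The trace of $A$ is nonzero, and so is its trace-free part because $k\geq2$.
Apply Lemma~\ref{detect} with $m=n$, using part (1) if $2\ell=n$ and part (2) if
$2\ell>n$. It gives $\dot\Phi[r^{-2}\ga]\neq0$, a contradiction.
\end{proof}

\end{document}
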